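\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Universal centers of the Abel equation]{A short proof that universal
centers of the equation $\frac{dy}{dx}=a(x)y^2+b(x)y^3$ form components
of the center set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Gavrilov's theorem on
irreducible components of the center set of the polynomial Abel equation.
It consists of one beta integral and a rank count at one point.
\end{abstract}

\maketitle
\tableofcontents

\section{The center-focus problem for the Abel equation}

Let $K$ be $\R$ or $\C$. The Abel equation
\begin{equation}\label{abel}
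\frac{dy}{dx}=a(x)y^2+b(x)y^3,\qquad a,b\in K[x],\quad \deg a,\deg b\le n,
\end{equation}
has a \emph{center} on $[0,1]$ if $y(1)=y(0)$ for every solution with
$y(0)$ small enough. The equations with a center form an algebraic set
$\mathcal C_n$, the \emph{center set}, and the center-focus problem asks:
\begin{center}
\emph{What are the irreducible components of $\mathcal C_n$?}
\end{center}
We identify (\ref{abel}) with the pair $(A,B)$ of primitives of $a$ and $b$
that vanish at $x=0$. A center occurs whenever
\begin{equation}\tag{PCC}\label{pcc}
A=\tilde A\circ W,\qquad B=\tilde B\circ W,\qquad W(0)=W(1)
\end{equation}
for some polynomials $\tilde A,\tilde B,W$. These are the \emph{universal}
centers of Brudnyi \cite{bru}. Other centers exist, by Gin\'e, Grau and
Santallusia \cite{ggs}. Nevertheless, Gavrilov \cite[Section 4.1]{gav}
proved that for each divisor $k>1$ of $n+1$, the closure of the family
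(\ref{pcc}) with $\deg W=k$ is a whole component of $\mathcal C_n$. This is
Theorem \ref{main} below.

His proof, which adapts a method of Movasati \cite{mov} and Zare
\cite{zar}, studies the tangent cone of $\mathcal C_n$ at a point $(A,0)$
through the first two Melnikov functions. To each of them it applies a
theorem of Christopher \cite{chr}, obtained there from monodromy and
L\"uroth's theorem. We work instead at the point
\[
(A,B)=(W,\varepsilon W^m),\qquad W=x^{k-1}(1-x),\quad m=\frac{n+1}{k},
\]
with $\varepsilon\neq0$ small. At this point the linearized center
conditions already suffice, and for this $W$ the integrals involved are
explicit. None of the tools just listed is needed.

The note is arranged as follows. In section \ref{sec2} we check that, to
first order in $B$, the center conditions say that the moments
$\int_0^1A^j\,dB$ vanish. This is well known from the work of Briskin,
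Fran\c{c}oise and Yomdin \cite{bfy}. The idea of controlling the center set
by passing to the moment equations in a limit is due to Briskin, Roytvarf
and Yomdin \cite{bry}; see also \cite{bpy}, and \cite{bby} for the case
where $a$ is fixed and $b$ is small.

In section \ref{sec3} we solve the moment equations for $x^{k-1}(1-x)$. The
statement is a special case of the theorem of Pakovich and Muzychuk
\cite{pm}, but we prove it directly in a few lines.

Section \ref{sec4} contains the theorem and its proof. The papers above are
cited for credit only: the argument relies on nothing beyond analytic
dependence on initial conditions, Euler's beta integral, and three textbook
facts about dimension.

\section{The first return map and the moments}\label{sec2}

Let $V_d$ be the space of polynomials of degree at most $d$ that vanish at
$0$ and $1$, so that $\dim V_d=d-1$. We write $O(B^2)$ for a polynomial all
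of whose monomials have degree at least two in the coefficients of $B$.

\begin{lemma}\label{return}
The set $\mathcal C_n$ lies in $V_{n+1}\times V_{n+1}$, where it is the
common zero set of polynomials of the form
\[
F_j(A,B)=\int_0^1A^j\,dB+O(B^2),\qquad j\ge1 .
\]
\end{lemma}

\begin{proof}
The substitution $z=y/(1+Ay)$, that is $1/z=1/y+A$, turns (\ref{abel}) into
\[
\frac{dz}{dx}=\frac{bz^3}{1-Az}=b\sum_{j\ge0}A^jz^{j+3}.
\]
For small $t$, the solution with $z(0)=y(0)=t$ is a convergent series
$z=t+\sum_{j\ge0}z_j(x)t^{j+3}$ on $[0,1]$, with $z_j(0)=0$. Comparing
powers of $t$ gives
\[
z_j'=b\,(A^j+S_j),
\]
where $S_0=0$ and $S_j$ is a polynomial in $A,z_0,\dots,z_{j-1}$ with some
$z_i$ in each monomial. By induction, $z_j$ is a polynomial in $x$ and the
coefficients of $A,B$ that vanishes for $B=0$. Hence
$z_j(x)=\int_0^xA^j\,dB+O(B^2)$.

Since $y(1)=z(1)/(1-A(1)z(1))=t+A(1)t^2+O(t^3)$, a center requires
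$A(1)=0$. In that case $y(1)=z(1)$, so there is a center exactly when all
$z_j(1)$ vanish. Now $z_0(1)=B(1)$, and we put $F_j=z_j(1)$ for $j\ge1$.
\end{proof}

\section{A moment problem and Euler's beta integral}\label{sec3}

\begin{lemma}\label{moment}
Let $W=x^{k-1}(1-x)$ with $k>1$. If $f\in K[x]$ satisfies
$\int_0^1W^j\,df=0$ for all $j\ge1$, then $f$ is a polynomial in $W$.
\end{lemma}

\begin{proof}
Euler's formula $\int_0^1x^p(1-x)^q\,dx=p!\,q!/(p+q+1)!$ gives, for
$i,j\ge1$,
\[
\int_0^1W^j\,d(x^i)=\frac{((k-1)j)!\;j!}{(kj)!}\,\rho_i(j),
\qquad
\rho_i(s)=i\,\frac{\prod_{l=1}^{i-1}\big((k-1)s+l\big)}
{\prod_{l=1}^{i}(ks+l)} .
\]
We use induction on $d=\deg f$, constants being trivial. Let
$f=\sum_{i=0}^df_ix^i$ with $d\ge1$ and $f_d\ne0$. The rational function
$f_1\rho_1+\dots+f_d\rho_d$ vanishes at every positive integer, hence
identically. None of $\rho_1,\dots,\rho_{d-1}$ has a pole at $s=-d/k$, so
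neither does $\rho_d$. The numerator of $\rho_d$ must then vanish there.
Thus $(k-1)d/k$ is an integer, and $k$ divides $d$.

Choose $c$ so that $f-cW^{d/k}$ has degree less than $d$. This polynomial
still satisfies the hypothesis, because $W^j\,d(W^{d/k})$ is the
differential of a polynomial in $W$, and $W(0)=W(1)$. By induction it is a
polynomial in $W$, and so is $f$.
\end{proof}

\begin{example}
For $k=3$ we find
\[
\rho_1=\frac1{3s+1},\qquad \rho_2=\rho_3=\frac{2(2s+1)}{(3s+1)(3s+2)} .
\]
The functions $\rho_1$ and $\rho_2$ each bring a new pole, while $\rho_3$
does not. The relation $\rho_2=\rho_3$ corresponds to $f=x^2-x^3=W$.
\end{example}

\section{Components of the center set}\label{sec4}

Closures and irreducibility refer to the Zariski topology. The dimension of
an algebraic set is the Krull dimension of its coordinate ring. We use the
following standard facts, valid over both $\R$ and $\C$ (see e.g.\
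\cite{eis}).
\begin{enumerate}
\item[(i)] The closure of the image of a polynomial map between vector
spaces is irreducible. Its dimension is at least the rank of the
differential of the map at any point.
\item[(ii)] If polynomials $F_j$ vanish on an irreducible algebraic set $Z$
and $p\in Z$, then $\dim Z\le\dim\bigcap_j\ker d_pF_j$.
\item[(iii)] A proper algebraic subset of an irreducible algebraic set has
smaller dimension.
\end{enumerate}

\subsection{The pull-back families are components}

Let $n+1=km$ with $k>1$. As in \cite{gav}, let $\mathcal U_{n/k}$ be the
closure of the set of equations satisfying (\ref{pcc}) with $\deg W=k$ and
$\deg\tilde A=\deg\tilde B=m$.

Subtracting a constant from $W$, we may take $W\in V_k$. Then $\tilde A$
and $\tilde B$ lie in the $m$-dimensional space $E_m$ spanned by
$w,w^2,\dots,w^m$. Triples of exact degrees $k,m,m$ are dense in
$V_k\times E_m\times E_m$, so $\mathcal U_{n/k}$ is the closure of the image
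of
\[
\Phi:V_k\times E_m\times E_m\to V_{n+1}\times V_{n+1},\qquad
(W,\tilde A,\tilde B)\mapsto(\tilde A\circ W,\tilde B\circ W).
\]
In particular it is irreducible, by (i).

Moreover $\mathcal U_{n/k}\subset\mathcal C_n$. Indeed, for small $t$ the
solution of $dY/dw=\tilde A'(w)Y^2+\tilde B'(w)Y^3$, $Y(0)=t$, is
holomorphic on a disc containing $0$ and $W([0,1])$. Then $y=Y\circ W$
solves (\ref{abel}), and $y(0)=y(1)=t$. So the image of $\Phi$ lies in
$\mathcal C_n$, which is closed by Lemma \ref{return}.

\begin{theorem}[Gavrilov \cite{gav}]\label{main}
For every divisor $k>1$ of $n+1$, the set $\mathcal U_{n/k}$ is an
irreducible component of $\mathcal C_n$.
\end{theorem}

\begin{proof}
Fix $W=x^{k-1}(1-x)$ and put $N=2m+k-2$.

\smallskip
\emph{Step 1: $\dim\mathcal U_{n/k}\ge N$.}
The differential of $\Phi$ at $(W,w,w^m)$ is
\[
(R,\tilde P,\tilde Q)\mapsto
\big(R+\tilde P\circ W,\ mW^{m-1}R+\tilde Q\circ W\big).
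\]
On its kernel, $\tilde P\circ W=-R$ has degree at most $k$. Hence
$\tilde P=cw$ for a constant $c$, and $c$ determines $R$ and $\tilde Q$.
The rank is therefore at least $(k-1)+2m-1=N$, and (i) applies.

\smallskip
\emph{Step 2: the linearized moment equations.}
By Lemma \ref{return},
\[
G_j^\varepsilon(A,B)=\varepsilon^{-1}F_j(A,\varepsilon B)
\]
is polynomial in $(\varepsilon,A,B)$, and $G_j^0=\int_0^1A^j\,dB$. Let
$L_j^\varepsilon$ be the differential of $G_j^\varepsilon$ with respect to
$(A,B)$ at $(W,W^m)$. Let $T_\varepsilon\subset V_{n+1}\times V_{n+1}$ be the
common kernel of the $L_j^\varepsilon$, $j\ge1$. We claim that
$\dim T_0\le N$.

Since $jW^{j-1}\,d(W^m)=mW^{m-1}\,d(W^j)$, integration by parts gives
\begin{equation}\label{lin}
\begin{split}
L_j^0(P,Q)&=\int_0^1jW^{j-1}P\,d(W^m)+\int_0^1W^j\,dQ\\
&=\int_0^1W^j\,d\big(Q-mW^{m-1}P\big).
\end{split}
\end{equation}
The polynomial $Q-mW^{m-1}P$ vanishes at $0$ and has degree at most
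$k(2m-1)$. By Lemma \ref{moment}, the linear map
\[
(P,Q)\mapsto Q-mW^{m-1}P
\]
therefore sends $T_0$ into the span of $W,W^2,\dots,W^{2m-1}$. On its kernel
$Q=mW^{m-1}P$, so $P$ determines $Q$, and $\deg Q\le km$ forces $P\in V_k$.
Hence $\dim T_0\le(2m-1)+(k-1)=N$.

\smallskip
\emph{Step 3: conclusion.}
Choose finitely many linearly independent forms $L_j^0$ that cut out $T_0$.
The corresponding $L_j^\varepsilon$ remain independent for small
$\varepsilon$, and then $\dim T_\varepsilon\le N$. Fix such an
$\varepsilon\ne0$ and consider the point
\[
p=(W,\varepsilon W^m)=\Phi(W,w,\varepsilon w^m)\in\mathcal U_{n/k}.
\]
As $d_pF_j(P,\varepsilon Q)=\varepsilon L_j^\varepsilon(P,Q)$, the common
kernel of the $d_pF_j$ is isomorphic to $T_\varepsilon$. Let $Z$ be an
irreducible component of $\mathcal C_n$ containing $\mathcal U_{n/k}$. By
(ii) and Step 1,
\begin{equation}\label{chain}
\dim Z\le\dim T_\varepsilon\le N\le\dim\mathcal U_{n/k},
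\end{equation}
and (iii) gives $Z=\mathcal U_{n/k}$.
\end{proof}

\subsection{Two remarks on the proof}

Equality holds throughout (\ref{chain}). Thus
\[
\dim\mathcal U_{n/k}=\frac{2(n+1)}{k}+k-2 ,
\]
and this is also the dimension of the Zariski tangent space at $p$ of the
scheme defined by the $F_j$. That scheme is therefore smooth at $p$, and so
generically reduced along $\mathcal U_{n/k}$.

Finally, let us see why $\varepsilon\neq0$ matters. At $(W,0)$ the
differential of $F_j$ is $(P,Q)\mapsto\int_0^1W^j\,dQ$, which puts no
condition on $P$. By Lemma \ref{moment} the common kernel there has
dimension $n+m=N+(k-1)(m-1)$, too large as soon as $m>1$. In \cite{gav} the
missing conditions on $P$ come from the second Melnikov function. At $p$
they appear at first order, and (\ref{lin}) is the counterpart of
Gavrilov's formula for that function.

\begin{thebibliography}{99}

\bibitem{bby}
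M.~Blinov, M.~Briskin and Y.~Yomdin,
\emph{Local center conditions for Abel equation and cyclicity of its zero
solution}, in: Complex Analysis and Dynamical Systems II, Contemp. Math.
382, Amer. Math. Soc., 2005.

\bibitem{bfy}
M.~Briskin, J.-P.~Fran\c{c}oise and Y.~Yomdin,
\emph{Center conditions II: Parametric and model center problems},
Israel J. Math. 118 (2000), 61--82.

\bibitem{bpy}
M.~Briskin, F.~Pakovich and Y.~Yomdin,
\emph{Algebraic geometry of the center-focus problem for Abel differential
equations}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1211.1296.

\bibitem{bry}
M.~Briskin, N.~Roytvarf and Y.~Yomdin,
\emph{Center conditions at infinity for Abel differential equations},
Ann. of Math. 172 (2010), 437--483.

\bibitem{bru}
A.~Brudnyi,
\emph{On the center problem for ordinary differential equations},
Amer. J. Math. 128 (2006), 419--451.

\bibitem{chr}
C.~Christopher,
\emph{Abel equations: composition conjectures and the model problem},
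Bull. London Math. Soc. 32 (2000), 332--338.

\bibitem{eis}
D.~Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry},
Graduate Texts in Math. 150, Springer, 1995.

\bibitem{gav}
L.~Gavrilov,
\emph{Two lectures on the center-focus problem for the equation
$\frac{dy}{dx}+\sum_{i=1}^na_i(x)y^i=0$, $0\le x\le1$ where $a_i$ are
polynomials}, arXiv:1811.10506. Published version: Ann. H. Lebesgue 3
(2020), 615--648.

\bibitem{ggs}
J.~Gin\'e, M.~Grau and X.~Santallusia,
\emph{A counterexample to the composition condition conjecture for
polynomial Abel differential equations},
Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{mov}
H.~Movasati,
\emph{Center conditions: rigidity of logarithmic differential equations},
J. Differential Equations 197 (2004), 197--217.

\bibitem{pm}
F.~Pakovich and M.~Muzychuk,
\emph{Solution of the polynomial moment problem},
Proc. London Math. Soc. 99 (2009), 633--657.

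\bibitem{zar}
Y.~Zare,
\emph{Center conditions: pull-back of differential equations},
Trans. Amer. Math. Soc. 372 (2019), 3167--3189.

\end{thebibliography}

\end{document}
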